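# On regular integrals of Toda flows and generalized peakon lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Toda flow on a generalized peakon orbit has a complete involutive family of integrals that are regular, that is, free of poles on the complexified orbit. For every simple Lie algebra we extend this to all orbits on which the highest root coordinate is nonzero and whose 1-chop has the same property. This covers all orbits of cascade type. We then show that no extension to all orbits is possible. On a family of orbits in $sl(a+b)$, a complete regular family exists exactly when the Dynkin diagram $T_{2,a,b}$ is of finite type, or of affine type with a vanishing parameter. In particular, regular integrability fails on some orbit in $sl(8)$ and in every split simple Lie algebra of rank at least 8.

## 1 Introduction

Kostant [1979] and Symes [1980] placed the nonperiodic Toda lattice on a coadjoint orbit of a Borel subgroup. This raised the question of Liouville integrability of the same flow on the other orbits. On an indecomposable orbit of dimension twice the rank, the Chevalley invariants suffice (see Goodman and Wallach [1984]). Deift *et al.* [1986] found the missing integrals for generic orbits in $sl(n)$, and Gekhtman and Shapiro [1999] did so for generic orbits in all simple Lie algebras. Further integrals, symmetries and linearizations of the full flow are studied in Ercolani *et al.* [1993], Chernyakov and Sorin [2013], Chernyakov *et al.* [2026], and Martínez Torres and Tomei [2026].

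Ragnisco and Bruschi [1996] recognized the peakon system of Camassa and Holm [1993] as a Toda flow on a singular orbit. Alber, Camassa and Gekhtman [2000] constructed such orbits in every simple Lie algebra. They stated, with an indication of the proof, that a shift of the Chevalley invariants along the highest root gives a complete family there. On the peakon orbits, as on the generic ones, the integrals are regular functions and so are defined on the whole phase space. We ask on which other orbits this is possible.

In Section 2 we collect some facts that hold on arbitrary orbits.

In Section 3 we treat every orbit on which the highest root coordinate is nonzero. We find the exact number of independent shift integrals and show that they always complete a complete regular family of the chopped orbit. The theorem of Alber *et al.* [2000] is the case in which the chopped orbit is a point. Iteration gives a class of regularly integrable orbits that contains both the peakon orbits and the generic ones.

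In Section 4 we decide the question for orbits that describe two coupled Toda chains of lengths $a$ and $b$. The answer depends on the sign of $\frac1a+\frac1b-\frac12$. For instance, on an explicit 16-dimensional orbit in $sl(8)$, every regular integral of the Toda flow depends on the seven spectral invariants. To our knowledge this is the first orbit shown to have no complete family of regular integrals.

## 2 Invariant Integrals of the Toda Flows

Let $\mathfrak g$ be a split real reductive Lie algebra with a nondegenerate invariant form $\langle\ ,\ \rangle$. We use the Killing form for simple algebras and its restriction for subalgebras. Fix a Cartan subalgebra $\mathfrak h$, root vectors $e_\alpha$ of a Chevalley basis, and opposite Borel subalgebras $\mathfrak b=\mathfrak h+\mathfrak n$ and $\mathfrak b_-$. Let $\mathfrak k$ be spanned by the $e_\alpha-e_{-\alpha}$, and let $\pi_+,\pi_-$ be the projections for $\mathfrak g=\mathfrak b\oplus\mathfrak k$.

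The space $S=\mathfrak k^\perp\cong\mathfrak g/\mathfrak n\cong\mathfrak b^*$ of symmetric elements carries the bracket
$$\{f_1,f_2\}_S(L)=\tfrac12\langle L,[\pi_+\nabla f_1,\pi_+\nabla f_2]\rangle .$$
The Hamiltonian $H=\frac12\langle L,L\rangle$ generates the Toda flow $\dot L=\frac12[\pi_-L,L]$.

We complexify these objects and keep the same letters. An *orbit* $\mathcal O\subset S$ is the coadjoint orbit of a real point under the complex Borel subgroup $\mathbf B$. The real phase space is Zariski dense in it, and *regular* functions are those regular on the complex variety. Put
$$Y=\mathcal O+\mathfrak n,\qquad \mathcal O^-=Y\cap\mathfrak b_-,\qquad \mathcal A(\mathcal O)=\mathbb C[Y]^{\mathbf B},$$
where $\mathbf B$ acts on $Y$ by the adjoint action. Then $Y=\mathcal O^-+\mathfrak n$ and $\mathcal O^-\cong\mathcal O$. We write $\omega_X(\eta_1,\eta_2)=\langle X,[\eta_1,\eta_2]\rangle$.

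The *support* of $\mathcal O$ is the set of simple roots $\alpha$ for which $\langle\cdot,e_\alpha\rangle$ is not identically zero on $\mathcal O$. Let $\sigma(\mathcal O)$ be its size. The orbit is *indecomposable* if its support contains all simple roots.

The annihilator of $\mathcal O$ is an ideal of $\mathfrak b$. Hence $\mathcal O$ is an indecomposable orbit of the standard Levi subalgebra $\mathfrak l$ defined by its support, with the same bracket and the same flow. We have $Y=(Y\cap\mathfrak l)+\mathfrak u$, where $\mathfrak u$ is the nilradical of $\mathfrak l+\mathfrak b$. A one-parameter subgroup of $\mathbf B$ fixes $\mathfrak l$ and contracts $\mathfrak u$, so $\mathcal A(\mathcal O)$ is also the same for $\mathfrak g$ and $\mathfrak l$.

**Lemma 2.1.**

1. *If $\mathcal O$ is indecomposable, generic elements of $\mathcal O^-$ and of $Y$ are regular semisimple, and their centralizers in $\mathfrak b$ equal the center of $\mathfrak g$.*
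2. *For every orbit, the restriction $\mathcal A(\mathcal O)\to\mathbb C[\mathcal O]$ is injective, and exactly $\sigma(\mathcal O)$ Chevalley invariants are independent on $Y$.*
3. *Functions $F_1,F_2\in\mathcal A(\mathcal O)$ are in involution on $\mathcal O$ if and only if $\omega_X(\nabla F_1,\nabla F_2)=0$ on $Y$. Here gradients of arbitrary local extensions are used. In particular, $\mathcal A(\mathcal O)$ commutes with the Chevalley invariants.*

*Proof.* (1) Take $Z\in\mathcal O^-$ with $\langle Z,e_\alpha\rangle\ne0$ for all simple $\alpha$. If $h\in\mathfrak h$ is orthogonal to $[\mathfrak b,Z]$, then $\alpha(h)\langle Z,e_\alpha\rangle=0$ for these $\alpha$, so $h$ is central. Hence the projection of $\mathcal O^-$ to $\mathfrak h\cap[\mathfrak g,\mathfrak g]$ is dominant, and a generic $Z$ is regular semisimple. Its centralizer lies in $\mathfrak b_-$, so it meets $\mathfrak b$ inside $\mathfrak h$, and therefore in the center. Both properties are open in $Y$.

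(2) We may assume that $\mathcal O$ is indecomposable. The count follows from the dominance just proved, since the central component is constant on $Y$. Near a generic real $Z\in\mathcal O^-$, all real points of $Y$ are regular with real spectrum. By the Iwasawa decomposition they are $\mathbf B$-conjugate to points of $Y\cap S=\mathcal O$. So $\mathrm{Ad}_{\mathbf B}\mathcal O$ is Zariski dense in $Y$.

(3) Put $\eta_i=\nabla F_i$. Invariance gives $\omega_X(\eta_i,\mathfrak b)=0$, and $\eta_i$ is defined modulo a subspace of $\mathfrak b$. Thus $\omega_X(\eta_1,\eta_2)$ is a well defined element of $\mathcal A(\mathcal O)$. For $L\in\mathcal O$ we have $\omega_L(\mathfrak k,\mathfrak k)=0$, whence
$$0=\omega_L(\eta_1-\pi_+\eta_1,\eta_2-\pi_+\eta_2)=\omega_L(\eta_1,\eta_2)+2\{F_1,F_2\}_S(L).$$
Now apply (2). ∎

We call $\mathcal O$ **regularly integrable** if $\mathcal A(\mathcal O)$ contains $\frac12\dim\mathcal O$ independent real functions in involution. By Lemma 2.1, the Toda flow is then completely integrable by regular functions.

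The next lemma allows the argument shift method to be used on singular orbits.

**Lemma 2.2.** *If $\mathcal O$ is indecomposable, the nonregular elements of $\mathfrak g$ form a subset of codimension at least 2 in $Y$.*

*Proof.* A nonregular element lies in infinitely many Borel subalgebras (Steinberg [1974]). Stratify the variety of pairs $(X,\mathfrak b_1)$ with $X\in Y\cap\mathfrak b_1$ by the $\mathbf B$-orbit of the Borel subalgebra $\mathfrak b_1$. Each such orbit contains some $\mathfrak b_w\supset\mathfrak h$ and has dimension $\dim\mathfrak n-\dim(\mathfrak n\cap\mathfrak b_w)$. Since
$$Y\cap\mathfrak b_w=(\mathcal O^-\cap\mathfrak b_w)+(\mathfrak n\cap\mathfrak b_w),$$
the stratum has dimension $\dim\mathfrak n+\dim(\mathcal O^-\cap\mathfrak b_w)$.

If $\mathfrak b_w\ne\mathfrak b_-$, then $\langle\mathfrak b_w,e_\alpha\rangle=0$ for some simple $\alpha$, so this dimension is less than $\dim Y$. The stratum of $\mathfrak b_-$ is irreducible of dimension $\dim Y$, and its generic $X$ is regular by Lemma 2.1. So the pairs with nonregular $X$ form a set of dimension at most $\dim Y-1$. It maps onto the nonregular locus with fibers of positive dimension. ∎

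## 3 Peakon Extensions of Coadjoint Orbits

Let $\mathfrak g$ be simple of rank $r$, with highest root $m$ and Chevalley invariants $I_1=H,I_2,\dots,I_r$. The coroot $h_m$ defines a grading
$$\mathfrak g=\mathfrak g_{-2}+\mathfrak g_{-1}+\mathfrak g_0+\mathfrak g_1+\mathfrak g_2,\qquad \mathfrak g_{\pm2}=\mathbb Ce_{\pm m},\qquad \mathfrak g_0=\mathbb Ch_m\oplus\mathfrak g'.$$
Here $\mathfrak g'$ is the centralizer of $e_{\pm m}$, which is reductive of rank $r-1$. Primes refer to $\mathfrak g'$. The commutator $\mathfrak g_1\times\mathfrak g_1\to\mathfrak g_2$ is nondegenerate, and we write $\dim\mathfrak g_1=2N$. The centralizer of $e_m$ is $\mathfrak c=\mathfrak g'+\mathfrak g_1+\mathfrak g_2$, of codimension $2N+2$.

The function $x_0(X)=\langle X,e_m\rangle$ is a semi-invariant of $\mathbf B$. Where $x_0\neq0$, the coefficients in
$$I_j\Big(X+\frac{\lambda}{x_0(X)}e_m\Big)=\sum_kI_{jk}(X)\lambda^k \tag{3.1}$$
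are $\mathbf B$-invariant.

We recall the 1-chop of Singer [1993] and Gekhtman and Shapiro [1999]. Write $X_i$ for the component of $X$ in $\mathfrak g_i$. If $x_0(X)\ne0$, there is a unique $w\in\mathfrak g_1$ with $[w,X_{-2}]=-X_{-1}$. Then $\mathrm{Ad}_{\exp w}X$ has no component in $\mathfrak g_{-1}$. Its $\mathfrak g'$-component is
$$\phi(X)=\mathrm{pr}_{\mathfrak g'}\big(X_0+\tfrac12[w,X_{-1}]\big). \tag{3.2}$$
The map $\phi$ is invariant under $\exp(\mathbb Ch_m+\mathfrak g_1+\mathfrak g_2)$ and under translations by $\mathfrak g_1+\mathfrak g_2$. It commutes with $\mathbf B'$ and with translations by $\mathfrak g'$.

Using $\exp\mathfrak g_1$, $\exp\mathfrak g_2$ and $\exp\mathbb Ch_m$ in turn, one brings $X$ to $e_{-m}+\phi(X)$ modulo $\mathfrak g_1+\mathfrak g_2$. Hence the orbits $\mathcal O$ with $x_0\ne0$ correspond bijectively to all orbits $\mathcal O'$ of $\mathbf B'$, and
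$$Y=\phi^{-1}(Y'),\qquad \dim\mathcal O=\dim\mathcal O'+2N+2. \tag{3.3}$$
We call $\mathcal O$ the *peakon extension* of $\mathcal O'$. It is indecomposable, since every nonzero ideal of $\mathfrak b$ contained in $\mathfrak n$ contains $e_m$.

**Theorem 3.1.** *Let $\mathcal O$ be the peakon extension of an arbitrary orbit $\mathcal O'$, and let $\mathcal F'\subset\mathcal A(\mathcal O')$ be an involutive family, possibly empty. Suppose that $\mathcal F'$ and the Chevalley invariants of $\mathfrak g'$ together contain exactly $\ell$ independent functions on $\mathcal O'$. Then*
$$\{I_{jk}\}\cup\{F\circ\phi:\ F\in\mathcal F'\}\subset\mathcal A(\mathcal O)$$
*is an involutive family with exactly $\ell+N+1$ independent functions on $\mathcal O$. In particular:*

1. *If $\mathcal O'$ is regularly integrable, so is $\mathcal O$.*
2. *The $I_{jk}$ alone contain $N+1+\sigma(\mathcal O')$ independent functions. They are complete if and only if $\dim\mathcal O'=2\sigma(\mathcal O')$.*

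The linear algebra in the proof is that of the completeness criterion of Bolsinov [1992].

**Lemma 3.2.** *Let $\omega_0,\omega_\infty$ be skew forms on a complex vector space, and put $\mathfrak c=\ker\omega_\infty$. Suppose that $\omega_0|_{\mathfrak c}$ and all forms $\omega_0+t\omega_\infty$, $t\in\mathbb C$, have corank $r$. Then $\mathcal Z=\sum_t\ker(\omega_0+t\omega_\infty)$ satisfies*
$$\omega_0(\mathcal Z,\mathcal Z+\mathfrak c)=0,\qquad \mathcal Z\cap\mathfrak c=\ker(\omega_0|_{\mathfrak c}),\qquad \dim\mathcal Z/(\mathcal Z\cap\mathfrak c)=\tfrac12\operatorname{rank}\omega_\infty .$$

*Proof.* The Jordan–Kronecker normal form of the pair (Thompson [1991]) consists of $r$ Kronecker blocks and of Jordan blocks with eigenvalue $\infty$.

On a Kronecker block of size $2k+1$, the form $\omega_\infty$ has rank $2k$. The block meets $\mathcal Z$ in an isotropic subspace of dimension $k+1$, which contains the one-dimensional kernel of $\omega_\infty$.

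A Jordan block contributes nothing to $\mathcal Z$ and a plane to $\mathfrak c$. The form $\omega_0$ vanishes on that plane unless the block has size 2. The corank of $\omega_0|_{\mathfrak c}$ therefore forces all Jordan blocks to have size 2, and on these $\omega_\infty=0$. Summing over the blocks proves the lemma. ∎

*Proof of Theorem 3.1.* Let $X\in Y$ be generic. The variety $Y$ is stable under translation by $e_m$, so by Lemma 2.2 the whole line $X+\mathbb Ce_m$ consists of regular elements. The element $X'=\phi(X)$ is generic in $Y'$. It is regular in $\mathfrak g'$, because $Y'$ meets the affine space $\mathfrak b'_-+\sum e_\alpha$ (sum over the simple roots of $\mathfrak g'$), which consists of regular elements (Kostant [1963]).

After conjugation by $\mathbf B$ we may assume $X_{-1}=0$. By (3.2), $d\phi_X$ is then the projection onto $\mathfrak g'$. The form $\omega_X|_{\mathfrak c}$ is the direct sum of $\omega_{X'}$ on $\mathfrak g'$, a nondegenerate form on $\mathfrak g_1$, and zero on $\mathfrak g_2$. Its kernel is $\mathfrak g'_{X'}\oplus\mathbb Ce_m$, where $\mathfrak g'_{X'}$ is the centralizer of $X'$. This kernel has dimension $r$, so Lemma 3.2 applies to $\omega_0=\omega_X$ and $\omega_\infty=\omega_{e_m}$.

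At a regular element, the gradients of the Chevalley invariants span the centralizer (Kostant [1963]). Hence $\mathcal Z$ is spanned by the gradients of the functions $x_0^kI_{jk}$. It contains $\nabla x_0=e_m$, and so $\mathcal Z=\mathcal Z_0+\mathbb Ce_m$, where $\mathcal Z_0$ is the span of the $\nabla I_{jk}$.

Let $\mathcal N\subset\mathfrak g'$ be the conormal space of $Y'$ at $X'$. By (3.3) it is also the conormal space of $Y$ at $X$. Let $\Lambda\subset\mathfrak g'$ be spanned by $\mathcal N$ and the gradients of the members of $\mathcal F'$. These are also gradients of the functions $F\circ\phi$. The space $\mathcal Z+\Lambda$ is isotropic for $\omega_X$ by Lemma 3.2 and the involutivity of $\mathcal F'$. By Lemma 2.1 our family is involutive.

We have $\omega_X(h_m,\mathcal Z_0+\Lambda)=0$, while $\omega_X(h_m,e_m)=2x_0\neq0$. Thus $e_m\notin\mathcal Z_0+\Lambda$, and the number of independent functions on $Y$ is
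$$\dim(\mathcal Z+\Lambda)-1-\dim\mathcal N .$$
Since $\Lambda\subset\mathfrak c$, Lemma 3.2 gives
$$\dim(\mathcal Z+\Lambda)=(N+1)+\dim(\mathcal Z\cap\mathfrak c+\Lambda)=N+2+\dim(\mathfrak g'_{X'}+\Lambda).$$
Finally, $\dim(\mathfrak g'_{X'}+\Lambda)-\dim\mathcal N=\ell$. The count on $\mathcal O$ and statements (1) and (2) follow from Lemma 2.1(2) and (3.3). ∎

We define *cascade sets* of positive roots recursively. The empty set is one. Any other is obtained by choosing a standard Levi subalgebra and taking, for each of its simple ideals $\mathfrak l_i$, the highest root of $\mathfrak l_i$ together with a cascade set of $\mathfrak l_i'$.

**Corollary 3.3.** *For every cascade set $\Gamma$, every real $h\in\mathfrak h$ and all nonzero real $c_\beta$, the orbit through*
$$h+\sum_{\beta\in\Gamma}c_\beta(e_\beta+e_{-\beta})$$
*is regularly integrable.*

*Proof.* The orbit is a product of orbits in the $\mathfrak l_i$ and a central point. Each factor is the peakon extension of an orbit of the same kind in $\mathfrak l_i'$. Apply Theorem 3.1 and induction on the rank. ∎

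The case $\Gamma=\{m\}$ is the integrability theorem of Alber *et al.* [2000], for every value of $h$. The full Kostant cascade gives the generic orbits of Gekhtman and Shapiro [1999]. In $sl(n)$, the cascade sets are all noncrossing partial matchings of $\{1,\dots,n\}$.

**Example 3.4.** For $E_8$ we have $N=28$ and $\mathfrak g'=E_7$. The peakon extension of the ordinary $E_7$ Toda lattice has dimension $58+14=72$. By Theorem 3.1(2), the functions (3.1) alone give the 36 required integrals.

## 4 Two Coupled Toda Chains

Let $a,b\ge2$, $n=a+b$ and $\kappa\in\mathbb R$. Label the standard basis of $\mathbb C^n$, in order, as
$$u_1,\dots,u_{a-2},\ v_1,\ u_{a-1},\ u_a,\ v_2,\dots,v_b .$$
Let $\xi$ be the lower triangular matrix with $\xi u_i=u_{i+1}$, $\xi v_j=v_{j+1}$ and $\xi u_a=\xi v_b=0$. Let $h_\kappa$ act as $\kappa/a$ on the $u_i$ and as $-\kappa/b$ on the $v_j$.

Denote by $\mathcal O_{a,b}(\kappa)$ the orbit in $sl(n)$ through $\xi+\xi^T+h_\kappa$. It is indecomposable. The orbit $\mathcal O_{2,2}(\kappa)$ is a generic orbit in $sl(4)$, and the others are obtained from it by attaching a Jacobi tail at each end.

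**Theorem 4.1.** *The orbit $\mathcal O_{a,b}(\kappa)$ has dimension $2n$, so that exactly one integral is needed besides $\operatorname{tr}L^2,\dots,\operatorname{tr}L^n$.*

1. *If $\frac1a+\frac1b>\frac12$, or if $\frac1a+\frac1b=\frac12$ and $\kappa=0$, the orbit is regularly integrable.*
2. *In all other cases, every regular function on the orbit that commutes with $H$ is algebraically dependent on $\operatorname{tr}L^2,\dots,\operatorname{tr}L^n$.*

Let $T_{2,a,b}$ be the tree with three legs of $2$, $a$ and $b$ vertices, the branch vertex included. The inequality in (1) says that $T_{2,a,b}$ is one of $D_n,E_6,E_7,E_8$. Equality gives the affine diagrams $\tilde E_7$ and $\tilde E_8$.

The same threshold governs finite generation in the counterexamples of Mukai [2004] to Hilbert's fourteenth problem. The affine case parallels the absence of nonconstant regular functions for Okamoto–Painlevé pairs of non-fibered type (Saito *et al.* [2002]). Neither result is used below.

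In this section $\mathbf B$ is the upper triangular group in $GL(n)$. We first show that it suffices to consider $\mathcal A(\mathcal O)$. The argument uses the factorization method of Kostant and Symes and the torus action of Ercolani *et al.* [1993].

**Lemma 4.2.** *On an indecomposable orbit $\mathcal O$ in $sl(n)$, every regular function $F$ with $\{F,H\}_S=0$ is algebraic over $\mathcal A(\mathcal O)$.*

*Proof.* The group $\mathbf M$ of diagonal sign matrices acts on $\mathcal O$ and preserves the Toda flow. Passing to the elementary symmetric functions of the translates of $F$, we may assume that $F$ is $\mathbf M$-invariant.

Let $Y^\circ$ and $\mathcal O^\circ$ be the loci of simple spectrum, and consider
$$p:\mathbf B\times\mathcal O^\circ\to Y^\circ,\qquad p(\gamma,L)=\gamma L\gamma^{-1}.$$
A matrix $K$ orthogonal to $[\mathfrak b,L]+S$ is skew, and $[K,L]\in\mathfrak n\cap S=0$. It is therefore a polynomial in $L$, hence symmetric, hence zero. So $[\mathfrak b,L]+S=\mathfrak g$. Since $T_LY\cap S=T_L\mathcal O$, the map $p$ is a submersion.

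Write $X\in Y^\circ$ as $g\Lambda g^{-1}$ with $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. For an invertible diagonal $\tau$, a factorization
$$g\tau=\gamma k,\qquad \gamma\in\mathbf B,\quad k\in O(n,\mathbb C),$$
exists exactly when the trailing principal minors of $g\tau^2g^T$ are nonzero. It is then unique up to $\mathbf M$. By the Cauchy–Binet formula these minors are nonzero polynomials in $\tau$, so generic $\tau$ are admissible.

For such $\tau$, the matrix $L=k\Lambda k^{-1}=\gamma^{-1}X\gamma$ lies in $Y\cap S=\mathcal O$. Thus $p$ is surjective. Every point of $p^{-1}(X)$ arises in this way, because a symmetric matrix with simple spectrum is orthogonally diagonalizable.

The formula $f(\tau)=F(L)$ defines a rational function on the diagonal torus, invariant under scalars. Along the curve $\tau e^{\theta\Lambda}$ we have $\gamma^{-1}\dot\gamma+\dot kk^{-1}=L$, so $\dot L=[\pi_-L,L]$. Hence $f$ is also invariant under all $e^{\theta\Lambda}$. If the differences $\lambda_j-\lambda_n$, $j<n$, are linearly independent over $\mathbb Q$, these elements and the scalars generate a Zariski dense subgroup, and $f$ is constant.

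By Lemma 2.1(2), such $X$ are dense in $Y^\circ$. Using local sections of $p$, we conclude that $F(L)$ is constant on every fiber of $p$. As $p$ is smooth and surjective, $F$ descends to a regular $\mathbf B$-invariant function on $Y^\circ$. Its product with a power of the discriminant lies in $\mathcal A(\mathcal O)$. ∎

We now prove Theorem 4.1 by describing $\mathcal A(\mathcal O)$ for $\mathcal O=\mathcal O_{a,b}(\kappa)$.

**The Slice.** Write matrices in block form, with the $u_i$ first and the $v_j$ second, and let $\epsilon_i$ denote coordinate columns. Let $Y_0$ be the affine space of matrices
$$X=\begin{pmatrix}X_1&W\\ \epsilon_1\rho&X_2\end{pmatrix},\qquad \rho=(0,\dots,0,\rho_1,\rho_0).$$
Here $W$ is arbitrary, and $X_1,X_2$ are upper Hessenberg with ones on the subdiagonal and traces $\kappa,-\kappa$.

Let $\mathbf P\subset\mathbf B$ be the subgroup of matrices
$$\begin{pmatrix}g_1&Q\\0&g_2\end{pmatrix},\qquad Q_{a-1,1}=Q_{a,1}=0,$$
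where each $g_i$ is a scalar times an upper unitriangular matrix. Its Lie algebra $\mathfrak p$ has codimension $n$ in $\mathfrak b$. The element $\xi_\kappa=\xi+h_\kappa$ is orthogonal to $[\mathfrak p,\mathfrak p]$, and $Y_0=\xi_\kappa+\mathfrak p^\perp$. Hence $\mathbf P$ preserves $Y_0$, and
$$\dim\mathbf P=\tfrac12n(n-1),\qquad \dim Y_0=\tfrac12n(n+1).$$

The affine space $Y_0/\mathfrak n$ is parameterized by the diagonal entries, with the two traces fixed, and by $W_{a-1,1},W_{a,1}$. Its tangent space is spanned by the commutators of $\xi_\kappa$ with
$$E_{u_iu_{i+1}},\quad E_{v_jv_{j+1}},\quad E_{u_{a-1}v_2},\quad E_{u_av_2}.$$
Orbits of unipotent groups on affine varieties are closed, so $\mathbf P$ is transitive on $Y_0/\mathfrak n$. It follows that $Y_0\subset Y=\mathrm{Ad}_{\mathbf B}Y_0$ and that $\mathfrak p$ is a maximal isotropic subspace of $\mathfrak b$ for $\omega_{\xi_\kappa}$. Therefore $\dim\mathcal O=2n$.

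Suppose that $\gamma\in\mathbf B$ fixes $\xi_\kappa$ modulo $\mathfrak n$. Then $\gamma\xi-\xi\gamma\in\mathfrak n$. The entries in positions $(u_{i+1},u_i)$ and $(v_{j+1},v_j)$ show that the diagonal of $\gamma$ is constant on each block. The entries in positions $(v_2,u_{a-1})$ and $(v_2,u_a)$ show that $\gamma_{v_1u_{a-1}}=\gamma_{v_1u_a}=0$. So $\gamma\in\mathbf P$.

The morphism $\mathbf B\times^{\mathbf P}Y_0\to Y$ is thus bijective. It is an isomorphism because $Y$ is smooth, and we obtain
$$\mathcal A(\mathcal O)=\mathbb C[Y_0]^{\mathbf P}.$$

**The Separated Variables.** The following construction is modeled on separation of variables (Sklyanin [1995]). Put
$$\Pi(z)=\det(z-X),\qquad A(z)=\det(z-X_1),\qquad D(z)=\det(z-X_2),$$
$$C(z)=\rho\,\operatorname{adj}(z-X_1)\,\epsilon_1=\rho_1\big(z-(X_1)_{aa}\big)+\rho_0=:c_1z+c_0 .$$
The last row of $\operatorname{adj}(z-X_1)$ is $(\Delta_0,\dots,\Delta_{a-1})$, where $\Delta_i$ is the leading principal minor of $z-X_1$ of order $i$. Let $w_1(z),\dots,w_a(z)$ be the entries of $W\operatorname{adj}(z-X_2)\epsilon_1$. For fixed $X_2$, the map $W\mapsto(w_i)$ is a linear bijection onto the $a$-tuples of polynomials of degree less than $b$.

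The Schur complement formula and the identity
$$\rho=C(z)\,\epsilon_a^T-c_1\epsilon_a^T(z-X_1) \tag{4.1}$$
give
$$\Pi=AD-\rho\operatorname{adj}(z-X_1)\,W\operatorname{adj}(z-X_2)\epsilon_1=A\,(D+c_1w_a)-C\sum_{i=1}^a\Delta_{i-1}w_i. \tag{4.2}$$
Where $c_1\ne0$, define
$$\mu=-c_0/c_1,\qquad x=A(\mu),\qquad y=D(\mu)+c_1w_a(\mu).$$
By (4.2), $xy=\Pi(\mu)$.

These functions are $\mathbf P$-invariant. Block diagonal elements fix $A$ and rescale $C$. An element with $g_1=g_2=1$ adds multiples of $\rho$ to the first $a-2$ rows of $X_1$ and leaves $C$ unchanged. By (4.1), $\rho$ is proportional to the last row of $\mu-X_1$, so $A(\mu)$ is unchanged too. Finally, $y=\Pi(\mu)/x$.

Let $\Sigma$ be the variety of quadruples $(\Pi,\mu,x,y)$, where $\Pi$ is monic of degree $n$ with no $z^{n-1}$ term and $xy=\Pi(\mu)$. It is an affine space of dimension $n+1$. We claim that every fiber of the map
$$\psi:Y_0\cap\{c_1\ne0\}\to\Sigma$$
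is nonempty and irreducible.

Fix a point of $\Sigma$. Choose freely $c_1\neq0$, the block $X_2$, and all entries of $X_1$ except the entry $(1,a)$. Then $\mu$ determines $\rho_0$, and $x$ determines the remaining entry of $X_1$. The value of $y$ imposes one affine condition on $w_a$. The polynomial
$$A(D+c_1w_a)-C\Delta_{a-1}w_a-\Pi$$
now has degree at most $n-2$ and vanishes at $\mu$. The sums $\sum_{i<a}\Delta_{i-1}w_i$ fill out all polynomials of degree at most $n-3$. So the solutions $(w_1,\dots,w_{a-1})$ of (4.2) form an affine space of constant dimension. This proves the claim.

The fibers have dimension $\dim Y_0-n-1=\dim\mathbf P-1$. By Lemma 2.1(1), generic stabilizers in $\mathbf P$ are one-dimensional, so a generic fiber contains a dense orbit. Every $F\in\mathcal A(\mathcal O)$ is therefore the pullback of a rational function on $\Sigma$. That function has no poles, since $\psi$ is surjective and $\Sigma$ is smooth.

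Thus **$\mathcal A(\mathcal O)$ consists of those $F\in\mathbb C[\Sigma]$ that have no pole along the hyperplane $c_1=0$.**

**The Behavior at Infinity.** Write $A=z^a-\kappa z^{a-1}+A_2z^{a-2}+\cdots$, and set
$$t=\frac1\mu,\qquad s=\frac{t^ax}{1-\kappa t},\qquad \nu=\frac{s-1}{t^2}.$$
At a generic point of the hyperplane $c_1=0$, the function $t$ vanishes to first order, while $\nu$ is regular and equals $A_2$. By (4.2), on this hyperplane $\Pi$ is arbitrary for each fixed $X_1$. So $\nu$ and the coefficients of $\Pi$ are algebraically independent there.

Let $\mathbb K$ be the field generated by the coefficients of $\Pi$. It follows that the order of $F$ along the hyperplane is its order in $t$ as an element of $\mathbb K(\nu)((t))$.

Every $F\in\mathbb C[\Sigma]$ is a unique combination of the monomials $\mu^ix^j$ $(j\ge0)$ and $\mu^iy^j$ $(j\geq1)$, with coefficients polynomial in those of $\Pi$. Give $\mu,x,y$ the degrees $1,a,b$, and let $d$ be the degree of $F$. Substituting
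$$x=t^{-a}(1-\kappa t)\,s,\qquad y=t^{-b}\big(1+\kappa t+O(t^2)\big)\,s^{-1}, \tag{4.3}$$
we get
$$F=\sum_{e\le d}t^{-e}G_e(s),\qquad G_e\in\mathbb K[s,s^{-1}].$$

Expand each $G_e$ in powers of $s-1=\nu t^2$. The terms $t^{-e}(s-1)^l=t^{2l-e}\nu^l$ are distinct monomials for distinct pairs $(e,l)$. Hence
$$F\in\mathcal A(\mathcal O)\iff (s-1)^{\lceil e/2\rceil}\ \text{divides}\ G_e\ \text{ for all } 1\le e\le d. \tag{4.4}$$

The monomials of degree $d$ contribute distinct powers of $s$ to $G_d$. So $G_d\ne0$, and its exponents lie between $-\lfloor d/b\rfloor$ and $\lfloor d/a\rfloor$. If $F\in\mathcal A(\mathcal O)$ has degree $d\geq1$, then (4.4) gives
$$\frac d2\le\Big\lceil\frac d2\Big\rceil\le\Big\lfloor\frac da\Big\rfloor+\Big\lfloor\frac db\Big\rfloor\le d\Big(\frac1a+\frac1b\Big). \tag{4.5}$$

**The Indefinite Case.** If $\frac1a+\frac1b<\frac12$, then (4.5) is impossible. So $\mathcal A(\mathcal O)$ is generated by the coefficients of $\Pi$, and Lemma 4.2 gives statement (2) in this case.

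**The Finite Case.** Let $\frac1a+\frac1b>\frac12$. There are $1+\lfloor e/a\rfloor+\lfloor e/b\rfloor$ monomials of degree $e$, and (4.4) imposes $\lceil e/2\rceil$ linear conditions on $G_e$. The solutions of degree at most $d$ therefore form a $\mathbb K$-space of dimension at least
$$\frac{d^2}2\Big(\frac1a+\frac1b-\frac12\Big)-O(d).$$
For large $d$ there is a solution outside $\mathbb K$.

The equations have real coefficients, so after clearing denominators we obtain a real $F\in\mathcal A(\mathcal O)$ outside $\mathbb K$. It is independent of the coefficients of $\Pi$, because $\mathbb K(\mu,x)$ is purely transcendental over $\mathbb K$. By Lemma 2.1, the functions $F,\operatorname{tr}L^2,\dots,\operatorname{tr}L^n$ form a complete involutive family.

**The Affine Case.** Let $\frac1a+\frac1b=\frac12$, and suppose that $F\in\mathcal A(\mathcal O)$ has degree $d\geq1$. Equality holds throughout (4.5). So $d$ is divisible by $2$, $a$ and $b$, and
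$$G_d=c\,s^{-d/b}(s-1)^{d/2},\qquad c\ne0 .$$
By (4.3),
$$G_{d-1}=-\kappa\,s\,\frac{dG_d}{ds}+\tilde G .$$
Here $\tilde G$ comes from the monomials of degree $d-1$, so its exponents lie strictly between $-d/b$ and $d/a$.

By (4.4), $(s-1)^{d/2}$ also divides $G_{d-1}$. Given the range of its exponents, $G_{d-1}=c'G_d$ for some $c'\in\mathbb K$. The highest and lowest coefficients give
$$c'=-\kappa d/a=\kappa d/b,$$
so $\kappa=0$. Together with Lemma 4.2, this completes the proof of statement (2).

Now let $\kappa=0$. For a Laurent series $R$ in $1/\mu$, write $R_+$ for its polynomial part.

If $a=b=4$, put $R=\Pi(\mu)^{1/2}=\mu^4+\cdots$. Then $x-R=O(t^{-2})$, and
$$x+y-2R=(x-R)^2/x=O(1).$$
Hence $F=x+y-2R_+$ has no pole.

If $(a,b)=(3,6)$, put $R=\Pi(\mu)^{1/3}=\mu^3+\cdots$. Then $x-R=O(t^{-1})$, and
$$F:=x^2-y-3R_+x+3(R_+R)_+=\frac{(x-R)^3}{x}+3(R-R_+)(x-R)+O(t)$$
has no pole. For $(a,b)=(6,3)$, interchange $x$ and $y$.

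In each case $F$ is a real element of $\mathcal A(\mathcal O)$ outside $\mathbb K$, and so completes the spectral invariants. Theorem 4.1 is proved. ∎

**Corollary 4.3.** *For every $n\ge8$ there is an indecomposable orbit in $sl(n)$ on which the Toda flow has no complete family of regular integrals. Every split simple Lie algebra of rank at least 8 has an orbit with no such family.*

*Proof.* Take $\mathcal O_{4,n-4}(1)$. Every simple Lie algebra of rank at least 8 has a standard Levi subalgebra of type $A_7$, and $\mathcal O_{4,4}(1)$ is an orbit in it. ∎

**Example 4.4.** Let $L_0$ be the symmetric $8\times8$ matrix with diagonal
$$\tfrac\kappa4\,(1,1,-1,1,1,-1,-1,-1),$$
with ones in the positions
$$(1,2),\ (2,4),\ (4,5),\ (3,6),\ (6,7),\ (7,8)$$
and their transposes, and with zeros elsewhere. Its orbit is $\mathcal O_{4,4}(\kappa)$, of dimension 16.

Write $\Pi=z^8+p_2z^6+p_3z^5+\cdots$. For $\kappa=0$, an eighth regular integral is
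$$x+y-2\mu^4-p_2\mu^2-p_3\mu .$$
For $\kappa\ne0$ there is none. The function $\mu$ is still an eighth integral, but it has a pole on the orbit.

The obstruction in Theorem 4.1 is thus global and concerns regular functions; it says nothing about smooth or real-analytic integrals. We do not know whether regular integrability can already fail in $sl(n)$ for some $n\le7$.
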